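\documentclass[aps,pra,twocolumn,groupedaddress]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=magenta,linkcolor=magenta,urlcolor=magenta}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Classical algorithm with worst-case guarantees based on Lyapunov control of local counterdiabatic driving}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We introduce a regularized version of the counterdiabaticity-assisted classical algorithm for optimization (CACAO), named R-CACAO.
It keeps the local driving and the single real variable per spin of CACAO, but it uses a different Lyapunov function.
We prove that every local minimum of this function yields a low-energy state of any given Ising spin glass, and that such a state is found in polynomial time when small random kicks are added.
The approximation ratio is at least $0.755$ for Max-Cut and $0.807$ for Max-2-SAT.
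The former exceeds the ratio $0.614$ proved for spectral partitioning, while it remains below the ratio $0.878$ of semidefinite programming.
For strongly frustrated problems, R-CACAO matches the guarantee of semidefinite programming to leading order, which is optimal under the unique games conjecture.
\end{abstract}

\maketitle

%
%
\section{Introduction}

Many tasks in science and industry can be written as quadratic unconstrained binary optimization (QUBO)~\cite{Kochenberger2014}.
Since QUBO is NP-hard, practical algorithms aim at approximate solutions.
It is then important to know how poor the output of an algorithm can be in the worst case.

A QUBO instance is encoded in the problem Hamiltonian~\cite{Lucas2014}
\begin{equation}
\hat{H}_P=\sum_{(i,j)\in\mathcal{E}}J_{ij}\hat{Z}_i\hat{Z}_j+\sum_{i\in\mathcal{V}}h_i\hat{Z}_i,
\label{Eq.probHam}
\end{equation}
whose ground state is the optimal solution.
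Here, $(\mathcal{V},\mathcal{E})$ is a graph, $\hat{X}_i$, $\hat{Y}_i$, and $\hat{Z}_i$ are the Pauli operators, and $\hbar=1$.
Max-Cut is the case of $J_{ij}\ge0$ and $h_i=0$.

Quantum annealing searches for the ground state by slow driving~\cite{Kadowaki1998}.
The feedback-based algorithm for quantum optimization (FALQON) instead chooses the driving so that $\langle\hat{H}_P\rangle$ never increases~\cite{Magann2022}, and it can be combined with counterdiabatic terms~\cite{Malla2024}.
Hatomura observed that this feedback becomes classical spin dynamics if only the local counterdiabatic terms $\hat{Y}_i$~\cite{Sels2017} are kept.
The resulting method is the counterdiabaticity-assisted classical algorithm for optimization (CACAO)~\cite{Hatomura2025}.
Hattori and Hatomura later derived its higher-order extensions and the classical counterparts of FALQON~\cite{Hattori2026}.
These classical algorithms all use the energy as the Lyapunov function, and the evidence for their solution quality is numerical.

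Related dynamics appears in Hopfield networks~\cite{Hopfield1985} and coherent Ising machines~\cite{Wang2013}.
The difficulty in analyzing such machines is that they stop at local minima.
For planar spins, good Max-Cut ratios were derived for the \emph{global} minimum~\cite{Erementchouk2021,Steinerberger2023}.
A recent relaxation identifies the local minima with the states that are stable against single spin flips~\cite{Banerjee2026}, but that property ensures only the ratio $1/2$.
The closest result to ours is due to Mei \textit{et al.}, who proved the ratio $0.878[1-1/(k-1)]$ for every local optimum of $k$-component unit spins~\cite{Mei2017}.
This is below $1/2$ for $k\le3$.

The strongest guarantees come from semidefinite programming (SDP), which assigns a high-dimensional vector to each spin.
It gives the ratio $0.878$ for Max-Cut~\cite{Goemans1995} and a logarithmic approximation for general QUBO~\cite{Charikar2004}.
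The former is optimal under the unique games conjecture~\cite{KKMO2007} (see also Ref.~\cite{OpenAI2026}).
Among methods that do not solve the SDP relaxation, the best published Max-Cut ratio that we know of is $0.614$.
It is Soto's bound~\cite{Soto2015} for Trevisan's recursive spectral partitioning~\cite{Trevisan2012}.

In this paper, we construct a Lyapunov function of one real variable per spin, all of whose local minima yield good solutions.
We call the corresponding algorithm regularized CACAO (R-CACAO).
Its Max-Cut ratio is at least $0.755$ on every weighted graph, for which the bound of Ref.~\cite{Mei2017} needs nine components per spin.
In the limit of strong frustration, it attains the SDP guarantee including the leading constant.
To our knowledge, no worst-case ratio above $1/2$ on general graphs has been shown before for all local minima of a scalar soft-spin energy.
All the results are analytical.

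We define R-CACAO in Sec.~\ref{Sec.theory} and analyze it in Sec.~\ref{Sec.results}.
First, we give a simple system on which CACAO fails in Sec.~\ref{Sec.simple}.
Next, we bound the energy of the stable states of R-CACAO in Sec.~\ref{Sec.bound} and its computational time in Sec.~\ref{Sec.time}.
Finally, we derive the approximation ratios in Sec.~\ref{Sec.ratio}.
Consequences and limitations are discussed in Sec.~\ref{Sec.discussion}, and Sec.~\ref{Sec.conclusion} is a summary.

%
%
\section{\label{Sec.theory}Theory}

We use the system Hamiltonian of CACAO,
\begin{equation}
\hat{H}(t)=\sum_i\alpha_i(t)\hat{Y}_i,
\label{Eq.hamY}
\end{equation}
and product states in the $X$-$Z$ plane.
The magnetizations $m_i^X=\langle\hat{X}_i\rangle$ and $m_i^Z=\langle\hat{Z}_i\rangle$ obey $\dot{m}_i^X=2\alpha_im_i^Z$ and $\dot{m}_i^Z=-2\alpha_im_i^X$.
By writing $m_i^Z=\tanh y_i$ and $m_i^X=1/\cosh y_i$, we obtain $\dot{y}_i=-2\alpha_i/m_i^X$.
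In these variables, CACAO~\cite{Hatomura2025} reads
\begin{equation}
\dot{y}_i=-4\Big(h_i+\sum_jJ_{ij}\tanh y_j\Big),
\label{Eq.CACAO}
\end{equation}
where $J$ is the symmetric coupling matrix with zero diagonal.

For R-CACAO, we first remove the longitudinal fields.
We add a spin $0$ with the couplings $J_{0i}=h_i$ and treat it like the other spins.
A configuration $\bm{z}$ of the enlarged system has the same energy as the configuration $\{z_0z_i\}$ of the original one.
From now on, $\mathcal{E}$ includes the new edges and $N$ is the total number of spins.
We define
\begin{equation}
\begin{gathered}
E(\bm{m})=\sum_{(i,j)\in\mathcal{E}}J_{ij}m_im_j=\frac{1}{2}\bm{m}^TJ\bm{m},\\
w_i=\sum_j|J_{ij}|,\qquad W=\frac{1}{2}\sum_iw_i>0.
\end{gathered}
\end{equation}
The ground-state energy $E_\mathrm{GS}$ is the minimum of $E(\bm{z})$ over $\bm{z}\in\{\pm1\}^N$.

Our Lyapunov function is
\begin{equation}
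\mathcal{L}(\bm{y})=E(\bm{y})+\sum_id_iU(y_i),\quad U(y)=\int_0^yF(s)ds.
\label{Eq.Lyapunov}
\end{equation}
The weights are $d_i=(1+\eta)w_i+2\eta W/N$ with a small parameter $0<\eta\le1$, so that
\begin{equation}
D\equiv\frac{1}{2}\sum_id_i=(1+2\eta)W.
\end{equation}
The local force $F$ depends on one parameter $v>0$.
With the constants
\begin{equation}
\begin{gathered}
g=\int_0^1e^{(1-s^2)/2v}ds=\sum_{n=0}^\infty\frac{v^{-n}}{(2n+1)!!},\\
c=\frac{v^2}{v+g},\qquad\mu=v-c=\frac{vg}{v+g},
\end{gathered}
\label{Eq.constants}
\end{equation}
it is given by
\begin{equation}
F(y)=
\begin{cases}
\displaystyle\frac{c}{v}\int_0^ye^{(y^2-s^2)/2v}ds,&|y|\le1,\\[8pt]
y-(1-\mu)\,\mathrm{sgn}(y),&|y|>1.
\end{cases}
\label{Eq.force}
\end{equation}

We will need a few properties of $F$.
It is odd, and on $[0,1]$ it increases and satisfies $vF'=c+yF$.
Since $F(1)=cg/v=\mu$ and $F'(1)=(c+\mu)/v=1$, it is continuously differentiable at $y=\pm1$.
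The same equation gives $0<F'\le1$, and hence $\mu\le1$.
On $[0,1]$, we also have $0\le vF''=F+yF'\le2$.
Moreover, $F(y)\ge y-1$ for $y\ge0$.
Thus, for all real $y$ and $y'$,
\begin{equation}
\begin{gathered}
0<F'(y)\le1,\qquad U(y)\ge y^2/2-|y|,\\
|F'(y)-F'(y')|\le2|y-y'|/v.
\end{gathered}
\label{Eq.properties}
\end{equation}

In R-CACAO, we choose the feedback law
\begin{equation}
\alpha_i(t)=\frac{m_i^X}{2d_i}\frac{\partial\mathcal{L}}{\partial y_i}.
\end{equation}
The equations of motion become
\begin{equation}
\dot{y}_i=-\frac{1}{d_i}\sum_jJ_{ij}y_j-F(y_i),
\label{Eq.flow}
\end{equation}
and they give $d\mathcal{L}/dt=-\sum_id_i\dot{y}_i^2\le0$.
Compared with Eq.~(\ref{Eq.CACAO}), the neighbors act through $y_j$ instead of $\tanh y_j$, and a restoring force is added.
There is no annealing schedule and no memory variable.
One time step costs $\mathcal{O}(|\mathcal{E}|+N)$ operations as in CACAO, where we count an evaluation of $F$ or $U$ as one operation.

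At the final time, we rotate each spin to the magnetization $r_i=r(y_i)$, where
\begin{equation}
r(y)=\max\{-1,\min\{1,y\}\}.
\end{equation}
This product state has the energy $E(\bm{r})$.
Since $E$ is affine in each variable, we can replace the values $r_i$ one at a time with $+1$ or $-1$ without increasing $E$.
The result is a binary solution with the energy $E_\mathrm{out}\le E(\bm{r})$.

%
%
\section{\label{Sec.results}Results}

%
%
\subsection{\label{Sec.simple}A simple system that traps CACAO}

First, we show why the Lyapunov function has to be changed.
We apply the original CACAO to the four-spin ring
\begin{equation}
\hat{H}_P=-\sum_{i=1}^4\hat{Z}_i\hat{Z}_{i+1}-h(\hat{Z}_1+\hat{Z}_2-\hat{Z}_3-\hat{Z}_4),
\label{Eq.ring}
\end{equation}
with $\hat{Z}_5=\hat{Z}_1$ and $0<h<1$.
The two aligned states have $E_\mathrm{GS}=-4$, and all the other states have energies of at least $-4h$.

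For $\bm{y}=(a,a,-a,-a)$, the two neighbors of each spin cancel in Eq.~(\ref{Eq.CACAO}).
The solution from the standard initial state $\bm{y}=0$ is therefore $a=4ht$.
It converges to $|\uparrow\uparrow\downarrow\downarrow\rangle$, whose energy is $-4h$.
For small $h$, this is hardly better than random guessing, whose mean energy is zero.

The failure persists for sufficiently small changes of the initial state.
Indeed, once $m_1^Z$, $m_2^Z$, $-m_3^Z$, and $-m_4^Z$ all exceed $1-h/2$, the field from the neighbors is weaker than $h/2$ and every $|y_i|$ keeps growing.
Nearby trajectories also enter this region by continuity.
The final state is a strict local minimum of the energy on $[-1,1]^4$.
Thus, any continuous classical spin dynamics that decreases the energy is trapped when it starts close enough to this state.

%
%
\subsection{\label{Sec.bound}Energy of stable states}

Next, we show that $\mathcal{L}$ has no such traps.
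We call $\bm{y}$ a stable state if $\nabla\mathcal{L}(\bm{y})=0$ and the Hessian $\nabla^2\mathcal{L}(\bm{y})$ is positive semidefinite.
Every local minimum is a stable state.

We introduce $q(y)=y-r(y)$ and the condition
\begin{equation}
vF'(y)\le c+r(y)[F(y)-q(y)]\quad\text{for all }y.
\label{Eq.condition}
\end{equation}
The force (\ref{Eq.force}) satisfies it with equality.
For $|y|\le1$, it is the equation $vF'=c+yF$, and for $|y|>1$, it is the identity $v=c+\mu$.

\begin{theorem}\label{Thm.bound}
Let $F$ be any continuously differentiable function satisfying Eq.~(\ref{Eq.condition}) with constants $v>0$ and $c$.
Let $d_i\ge w_i$ and $D=\sum_id_i/2$.
Then, for all $\bm{y}\in\mathbb{R}^N$ and $\bm{z}\in\{\pm1\}^N$,
\begin{equation}
E(\bm{r})\le vE(\bm{z})+cD+\frac{1}{2}\bm{r}\cdot\nabla\mathcal{L}-\frac{v}{2}\bm{z}^T(\nabla^2\mathcal{L})\bm{z},
\label{Eq.master}
\end{equation}
where the derivatives are evaluated at $\bm{y}$.
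In particular, every stable state satisfies
\begin{equation}
E(\bm{r})\le vE_\mathrm{GS}+cD.
\label{Eq.stable}
\end{equation}
\end{theorem}

\begin{proof}
We write $q_i=q(y_i)$ and $\sigma_{ij}=\mathrm{sgn}(J_{ij})$.
Expanding the products, we find
\begin{equation}
\begin{aligned}
\bm{r}^TJ\bm{q}+\sum_id_ir_iq_i=&\sum_{(i,j)\in\mathcal{E}}|J_{ij}|(r_i+\sigma_{ij}r_j)(q_i+\sigma_{ij}q_j)\\
&+\sum_i(d_i-w_i)r_iq_i.
\end{aligned}
\label{Eq.pair}
\end{equation}
Both $r$ and $q$ are odd and nondecreasing.
The two factors in the first sum are the increments of $r$ and $q$ from $-\sigma_{ij}y_j$ to $y_i$, and hence their product is nonnegative.
We also have $r_iq_i\ge0$.
Thus, Eq.~(\ref{Eq.pair}) is nonnegative.

We now use $\bm{r}=\bm{y}-\bm{q}$ and $\partial\mathcal{L}/\partial y_i=(J\bm{y})_i+d_iF(y_i)$ to obtain
\begin{equation}
\begin{aligned}
2E(\bm{r})&=\bm{r}^TJ\bm{y}-\bm{r}^TJ\bm{q}\\
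&\le\bm{r}^TJ\bm{y}+\sum_id_ir_iq_i\\
&=\bm{r}\cdot\nabla\mathcal{L}-\sum_id_ir_i[F(y_i)-q_i]\\
&\le\bm{r}\cdot\nabla\mathcal{L}+2cD-v\sum_id_iF'(y_i).
\end{aligned}
\label{Eq.first}
\end{equation}
The last line follows from Eq.~(\ref{Eq.condition}).
On the other hand, $z_i^2=1$ gives
\begin{equation}
\bm{z}^T(\nabla^2\mathcal{L})\bm{z}=2E(\bm{z})+\sum_id_iF'(y_i).
\label{Eq.second}
\end{equation}
Eliminating $\sum_id_iF'(y_i)$ from Eqs.~(\ref{Eq.first}) and (\ref{Eq.second}) yields Eq.~(\ref{Eq.master}).
At a stable state, the third term of Eq.~(\ref{Eq.master}) vanishes and the fourth is nonpositive.
We obtain Eq.~(\ref{Eq.stable}) by taking a ground state as $\bm{z}$.
\end{proof}

In other words, the ground state supplies an unstable direction at every stationary point that violates Eq.~(\ref{Eq.stable}).
The algorithm does not need to know this direction.

A stable state also certifies its own quality.
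We define $B=-\sum_id_iF'(y_i)/2$, which is computed from $\bm{y}$ alone.
Equations~(\ref{Eq.first}) and (\ref{Eq.second}) then give
\begin{equation}
B\le E_\mathrm{GS}\le E_\mathrm{out}\le vB+cD.
\end{equation}

%
%
\subsection{\label{Sec.time}Convergence and computational time}

We now show that the bound is actually reached.
We return to the force (\ref{Eq.force}) and the weights of Sec.~\ref{Sec.theory}.

It is convenient to use $p_i=d_i/2D$, $x_i=\sqrt{p_i}\,y_i$, and $f(\bm{x})=\mathcal{L}(\bm{y})/2D$.
Then, $\sum_ip_i=1$ and $p_i\ge\eta/3N$, and Eq.~(\ref{Eq.flow}) is the gradient flow $\dot{\bm{x}}=-\nabla f$.
For a bound on the computational time, we use the perturbed gradient descent of Jin \textit{et al.}~\cite{Jin2017}.
It takes Euler steps of this flow and adds a small random kick when the gradient is small.
It stops when a kick fails to lower $f$ appreciably, and it returns the state before that kick.
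In our setting, both the steps and the kicks are single-spin rotations generated by Eq.~(\ref{Eq.hamY}).

\begin{theorem}\label{Thm.time}
Let $0<\eta\le\min\{1,v\}$ and $c_\eta=(c+2\eta)(1+2\eta)$.
The output of R-CACAO satisfies
\begin{equation}
E_\mathrm{out}\le vE_\mathrm{GS}+c_\eta W
\label{Eq.output}
\end{equation}
in each of the following cases.

(a) Equation~(\ref{Eq.flow}) is solved for a sufficiently long time from any initial state $\bm{y}(0)$ outside a set of measure zero.

(b) Perturbed gradient descent is run from $\bm{y}=0$.
In this case, with probability at least $1-\delta$, Eq.~(\ref{Eq.output}) holds and the number of steps is
\begin{equation}
\mathcal{O}\left(\frac{v^2N}{\eta^6}\ln^4\frac{(1+v)N}{\eta\delta}\right).
\label{Eq.steps}
\end{equation}
\end{theorem}

\begin{proof}
We first collect the properties of $f$.
We have $|\bm{y}^TJ\bm{y}|\le\sum_iw_iy_i^2$ and $w_i\le d_i/(1+\eta)$.
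Together with Eq.~(\ref{Eq.properties}), they give
\begin{equation}
f\ge\sum_ip_i\left[\frac{\eta y_i^2}{2(1+\eta)}-|y_i|\right]\ge-\frac{1}{\eta}.
\label{Eq.lower}
\end{equation}
In particular, $f$ has bounded sublevel sets, and $f(0)-\min f\le1/\eta$.
The Hessian of $f$ has the elements $J_{ij}/\sqrt{d_id_j}+\delta_{ij}F'(y_i)$, and thus its operator norm is at most $\ell=2$.
Only its diagonal depends on $\bm{x}$.
By Eq.~(\ref{Eq.properties}) and $p_i\ge\eta/3N$, it is Lipschitz continuous in the operator norm with the constant
\begin{equation}
\Lambda=\frac{2}{v}\sqrt{\frac{3N}{\eta}}.
\end{equation}

(a) Every trajectory is bounded by Eq.~(\ref{Eq.lower}).
The function $U$ is the restriction of an entire function on $[-1,1]$ and a polynomial on each side of this interval.
Thus, $f$ is globally subanalytic, i.e., definable in the o-minimal structure $\mathbb{R}_\mathrm{an}$.
Kurdyka's theorem states that bounded gradient trajectories of a definable $C^1$ function have finite length~\cite{Kurdyka1998}.
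Hence, every trajectory converges to a stationary point.

The time-one map of the flow is a $C^1$ diffeomorphism, and its Jacobian at a stationary point is $\exp(-\nabla^2f)$.
If the point is not stable, this Jacobian has an eigenvalue larger than one.
For a $C^1$ map with an everywhere invertible Jacobian, the initial points converging to such fixed points form a set of measure zero~\cite{Lee2019}.
Almost every trajectory therefore converges to a stable state, where Eq.~(\ref{Eq.stable}) holds.
Since $E(\bm{r})$ is continuous in $\bm{y}$ and $cD<c_\eta W$, Eq.~(\ref{Eq.output}) holds at all sufficiently late times.

(b) We use the main theorem of Ref.~\cite{Jin2017}.
Suppose that $f$ has an $\ell$-Lipschitz gradient and a $\Lambda$-Lipschitz Hessian on $\mathbb{R}^N$, and that its initial value exceeds its minimum by at most $\Delta$.
For any $0<\tau\le\ell^2/\Lambda$, with probability at least $1-\delta$, perturbed gradient descent returns a point satisfying
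\begin{equation}
\|\nabla f\|\le\tau,\qquad\lambda_{\min}(\nabla^2f)\ge-\sqrt{\Lambda\tau}
\end{equation}
within $\mathcal{O}\bm{(}\ell\Delta\tau^{-2}\ln^4(N\ell\Delta/\tau^2\delta)\bm{)}$ steps.

We take $\Delta=1/\eta$ and
\begin{equation}
\tau=\frac{\eta^2}{v^2\Lambda}=\frac{\eta^{5/2}}{2v\sqrt{3N}}.
\end{equation}
Since $\eta\le\min\{1,v\}$, we have $\tau\le1/\Lambda$ and $\tau\le\eta$.
The number of steps is then Eq.~(\ref{Eq.steps}).
The vectors with the components $\sqrt{p_i}\,r_i$ and $\sqrt{p_i}\,z_i$ have norms of at most one, so that
\begin{equation}
\begin{aligned}
\frac{1}{2}\bm{r}\cdot\nabla\mathcal{L}&\le D\tau\le\eta D,\\
-\frac{v}{2}\bm{z}^T(\nabla^2\mathcal{L})\bm{z}&\le vD\sqrt{\Lambda\tau}=\eta D.
\end{aligned}
\end{equation}
Equation~(\ref{Eq.master}) with a ground state $\bm{z}$ gives $E(\bm{r})\le vE_\mathrm{GS}+(c+2\eta)D$, which proves Eq.~(\ref{Eq.output}).
\end{proof}

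For fixed $v$, $\eta$, and $\delta$, the total cost is $\mathcal{O}\bm{(}N(|\mathcal{E}|+N)\ln^4N\bm{)}$.
It depends neither on the energy gap nor on the range of the couplings.

%
%
\subsection{\label{Sec.ratio}R-CACAO vs other approximation algorithms}

Finally, we choose $v$ in Eq.~(\ref{Eq.output}) for four classes of problems.
The results are compared with earlier guarantees in Table~\ref{Tab.comparison}.
Any truncation of the series in Eq.~(\ref{Eq.constants}) is a lower bound on $g$, and thus it gives an upper bound on $c$.

\begin{table*}
\caption{\label{Tab.comparison}Worst-case guarantees. The ratio refers to the satisfied weight $S=(W-E)/2$, which is the cut weight for Max-Cut. The last two columns show the leading behavior for weak frustration, $S_{\max}=(1-\epsilon)W$ with $\epsilon\to0$, and for strong frustration, $E_\mathrm{GS}=-\rho W$ with $\rho\to0$. The entries for CACAO follow from Sec.~\ref{Sec.simple}, and those for R-CACAO are proved in Sec.~\ref{Sec.ratio}.}
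\begin{ruledtabular}
\begin{tabular}{lccc}
Algorithm & $S_\mathrm{out}/S_{\max}$ & $1-S_\mathrm{out}/W$ & $|E_\mathrm{out}|/W$\\
\hline
CACAO~\cite{Hatomura2025} & no better than $1/2$ & can approach $1/2$ & --\\
Spectral partitioning~\cite{Trevisan2012,Soto2015} & $0.614$ & $4\sqrt{\epsilon}$ & $e^{-\mathcal{O}(1/\rho)}$\\
R-CACAO & $0.755$ & $(2/\sqrt{3})\sqrt{\epsilon}$ & $\rho/[2\ln(1/\rho)]$\\
SDP~\cite{Goemans1995,Charikar2004,ODonnell2008} & $0.878$ & $(2/\pi)\sqrt{\epsilon}$ & $\rho/[2\ln(1/\rho)]$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\textit{Max-Cut.}
The total weight of the satisfied couplings is $S=(W-E)/2$.
It is the cut weight when $J_{ij}\ge0$, but the following holds for arbitrary signs.
Equation~(\ref{Eq.output}) becomes
\begin{equation}
S_\mathrm{out}\ge vS_{\max}+\frac{1}{2}(1-v-c_\eta)W.
\label{Eq.cut}
\end{equation}
We take $v=0.755$ and $\eta=10^{-4}$.
The first four terms of the series give
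\begin{equation}
g>1+0.441+0.1169+0.0221=1.58.
\end{equation}
Hence, $c<0.755^2/2.335<0.2442$ and $c_\eta<0.245=1-v$.
We conclude that
\begin{equation}
S_\mathrm{out}\ge0.755\,S_{\max}.
\end{equation}

With the same parameters, the ring (\ref{Eq.ring}) has $W=4+4h$ and $E_\mathrm{out}\le-2.04+0.98h$.
This is lower than $-4h$ for $h\le0.4$.
Thus, R-CACAO finds the exact ground state in the regime where CACAO performs worst.

\textit{Max-2-SAT.}
We consider $M$ clauses, each of which contains two distinct variables, as in the benchmark tests of Refs.~\cite{Hatomura2025,Hattori2026}.
Each clause contributes the penalty $(1\pm\hat{Z}_i)(1\pm\hat{Z}_j)/4$.
The number of satisfied clauses is $C=3M/4-E$, and $W\le3M/4$.
Equation~(\ref{Eq.output}) gives
\begin{equation}
C_\mathrm{out}\ge vC_{\max}+\frac{3}{4}(1-v-c_\eta)M.
\end{equation}
For $v=1/3$ and $\eta=10^{-4}$, five terms of the series give $g>2.94$, and hence $c_\eta<0.0342$.
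Since $M\ge C_{\max}$, we obtain
\begin{equation}
C_\mathrm{out}\ge0.807\,C_{\max}.
\end{equation}
Random guessing gives $3/4$, and SDP gives $0.940$~\cite{Lewin2002}.

For balanced instances, where all $h_i$ vanish, a spectral algorithm achieves $0.81$~\cite{Paul2018}.
In that case, $W\le M/4$ and $C_\mathrm{out}\ge vC_{\max}+[3(1-v)-c_\eta]M/4$.
For $v=0.888$ and the same $\eta$, four terms give $g>1.473$ and $c_\eta<0.336=3(1-v)$.
The ratio of R-CACAO is therefore at least $0.888$.

\textit{Weak frustration.}
For the remaining two classes, we quote the bounds with $c$ in place of $c_\eta$.
The omitted error in $E_\mathrm{out}/W$ is $c_\eta-c\le(2v+6)\eta$, which can be made arbitrarily small at a cost polynomial in $1/\eta$.

Suppose that $S_{\max}=(1-\epsilon)W$ with $\epsilon>0$.
Equation~(\ref{Eq.cut}) gives $1-S_\mathrm{out}/W\le(1-\mu)/2+v\epsilon$.
From $g\ge1+1/3v$, we find
\begin{equation}
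1-\mu\le\frac{2v+1}{3v^2+3v+1}\le\frac{2}{3v}.
\end{equation}
The choice $v=1/\sqrt{3\epsilon}$ yields
\begin{equation}
1-\frac{S_\mathrm{out}}{W}\le\frac{2}{\sqrt{3}}\sqrt{\epsilon}.
\end{equation}
The order $\sqrt{\epsilon}$ is optimal under the unique games conjecture~\cite{KKMO2007}.

\textit{Strong frustration.}
Suppose that $E_\mathrm{GS}\le-\rho W$ with $0<\rho\le1$.
We have
\begin{equation}
g\ge\int_0^1se^{(1-s^2)/2v}ds=v(e^{1/2v}-1),
\end{equation}
and thus $c\le ve^{-1/2v}$.
For any $\lambda>1$, the choice $1/v=2\ln(\lambda/\rho)$ gives $cW\le v|E_\mathrm{GS}|/\lambda$.
It follows that $E_\mathrm{out}$ is negative and
\begin{equation}
|E_\mathrm{out}|\ge\frac{1-1/\lambda}{2\ln(\lambda/\rho)}|E_\mathrm{GS}|.
\label{Eq.gain}
\end{equation}
With $\lambda=\ln(1/\rho)$, we obtain
\begin{equation}
\frac{|E_\mathrm{out}|}{W}\ge[1-o(1)]\frac{\rho}{2\ln(1/\rho)}\qquad(\rho\to0).
\end{equation}
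This order was first achieved with SDP~\cite{Charikar2004}.
Under the unique games conjecture, no polynomial-time algorithm improves the order~\cite{Khot2009} or the leading constant~\cite{ODonnell2008}.
In contrast, the spectral guarantee is exponentially small in $1/\rho$~\cite{Trevisan2012}, and the underlying eigenvalue relaxation cannot give a polynomial dependence on $\rho$~\cite{Bhaskara2011}.

Equation~(\ref{Eq.gain}) applies to every QUBO instance with $\rho=1/N$, by the matching argument of Ref.~\cite{Charikar2004}.
Namely, the edges split into $N$ matchings according to $i+j$ modulo $N$, and one of them has weight at least $W/N$.
We satisfy its couplings, and we flip each matched pair and each remaining spin independently at random.
The other couplings average to zero, and hence $E_\mathrm{GS}\le-W/N$.
R-CACAO therefore reaches the fraction $[1-o(1)]/(2\ln N)$ of the ground-state energy of any Ising spin glass in polynomial time.

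%
%
\section{\label{Sec.discussion}Discussion}

Theorem~\ref{Thm.bound} also applies to the standard quartic soft-spin model.
We take $F(y)=y/2+y^3/8$, $v=2/3$, and $c=1/3$.
The right-hand side of Eq.~(\ref{Eq.condition}) exceeds the left-hand side by $y^2/4+y^4/8$ for $|y|\le1$ and by $(|y|-2)^2(|y|+2)/8$ for $|y|>1$.
With $d_i=w_i$, every stable state thus gives $S_\mathrm{out}\ge2S_{\max}/3$.
When all $w_i$ are equal, Eq.~(\ref{Eq.flow}) with this force is, up to rescaling, the in-phase equation of a coherent Ising machine~\cite{Wang2013} at a particular fixed pump rate.
This model already exceeds the spectral ratio $0.614$ if its amplitudes are clipped and rounded as in Sec.~\ref{Sec.theory}.

The force (\ref{Eq.force}) is the best choice for Theorem~\ref{Thm.bound} among forces of polynomial growth.
To see this, we introduce the probability density $P(y)\propto\exp[-v^{-1}\int_0^yr(s)ds]$.
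Equation~(\ref{Eq.condition}) is equivalent to $v(PF)'\le(c-rq)P$.
Integration gives $c\ge\int rqP\,dy$, and Eq.~(\ref{Eq.force}) attains equality.
The equality case is a Stein equation~\cite{Stein1972} for $P$.

Several ingredients come from earlier work.
Optimizing a modified cost function to remove bad local optima is known as non-oblivious local search~\cite{Khanna1999}.
The clipping function is used in the rounding of SDP solutions~\cite{Feige2006,Charikar2004}.
Testing a Hessian with an optimal solution is the basis of Ref.~\cite{Mei2017}.
The design of a one-site potential from an auxiliary diffusion, here the one with the stationary density $P$, was suggested by Hessian-based optimization of spin glasses~\cite{Subag2021,Jekel2024} and by diffusive rounding~\cite{Eldan2019}.
The new step is the combination of Eqs.~(\ref{Eq.condition}) and (\ref{Eq.pair}), which turns the stability of a single scalar configuration into an energy bound.

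The present results have limitations.
R-CACAO does not reach the SDP ratios for Max-Cut and Max-2-SAT, and the Max-Cut relaxation can be solved in nearly linear time~\cite{Arora2007,Trevisan2012}.
The bound (\ref{Eq.steps}) has a poor dependence on $\eta$ and is not meant as a practical estimate.
Our guarantees concern the worst case, and they do not imply that R-CACAO outperforms CACAO on the random instances of Refs.~\cite{Hatomura2025,Hattori2026}.
We can always run both algorithms and keep the better solution.
Finally, no ratio above $1/2$ is possible for general three-body parity couplings unless $\mathrm{P}=\mathrm{NP}$~\cite{Hastad2001}, so the restriction to quadratic problems cannot simply be dropped.

%
%
\section{\label{Sec.conclusion}Summary}

In this paper, we modified the Lyapunov function of CACAO and obtained a classical spin algorithm with worst-case guarantees.
We proved that every stable state of R-CACAO yields a solution with $E_\mathrm{out}\le vE_\mathrm{GS}+cD$, and that almost every trajectory converges to a stable state.
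With random kicks, the bound is reached up to any fixed accuracy in a number of steps that is nearly linear in $N$.
It gives the ratios $0.755$ for Max-Cut and $0.807$ for Max-2-SAT, and it matches the SDP guarantee to leading order for strong frustration.
It remains open whether the number of steps can be made polylogarithmic, and how close a Lyapunov function of one variable per spin can come to the ratio $0.878$.

\end{document}
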